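\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\F{\mathbb F}
\def\N{\mathbb N}\def\PP{\mathbb P}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cH{\mathcal H}\def\cN{\mathcal N}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bu{\mathbf u}
\def\eps{\varepsilon}

\begin{document}

\title[Newton polygons and cyclic covers]{Newton polygons for multiplicative character sums in several variables and cyclic covers of projective space.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L$-functions of character sums, Newton polygon, Hodge--Witt varieties}
\subjclass[2020]{11T23, 11L40, 14F30, 14G15}

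\begin{abstract}
We study the generic Newton polygon of the $L$-function attached to a multiplicative character of order $e$ and a form in any number of variables over a finite field of characteristic $p$. When $p\geq e-1$, we show that it meets the Hodge--Stickelberger lower bound at every integer slope. We deduce that the general cyclic cover of degree $e$ of $\PP^n$ is Hodge--Witt, whatever the dimension and the branch degree. This is an analogue for cyclic covers of Illusie's theorem on generic ordinarity. For $e=2,3,4,6$ we determine the whole generic Newton polygon, in every dimension and every characteristic prime to $e$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraic closure of $\F_p$, let $e\geq2$ be prime to $p$, and let $m$ be the order of $p$ modulo $e$. Throughout, $q=p^b$ with $m\mid b$. We write $\widehat x$ for the Teichm\"uller lift of $x$. Each $\alpha\in\frac1e\Z$ defines a character $\chi_\alpha(x)=\widehat x^{(q-1)\alpha}$ of $\F_q^\times$. These characters are compatible with norms, and we set $\chi_\alpha(0)=0$.

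Fix $\alpha\notin\Z$, a multiple $d$ of $e$, and a form $F\in\F_q[x_0,\dots,x_n]$ of degree $d$ defining a smooth hypersurface. Consider
$$S_\nu(F,\alpha)=\sum_{x\in\PP^n(\F_{q^\nu})}\chi_\alpha(F(x)),\qquad
L(F,\alpha;T)=\exp\Big(\sum_{\nu\geq1}S_\nu(F,\alpha)\frac{T^\nu}{\nu}\Big).$$
Then $L(F,\alpha;T)^{(-1)^{n+1}}$ is a polynomial, whose reciprocal roots are Frobenius eigenvalues on $H^n$ of the smooth cyclic cover $y^e=F(x)$ ({\it cf.} \cite{ka}, \cite{as3}). We denote by $NP(F,\alpha)$ its Newton polygon for the $q$-adic valuation $v_q$. Its slopes lie in $[0,n]$.

There is a combinatorial lower bound. With $\{\cdot\}$ the fractional part, put
$$h_j(\alpha)=\#\big\{u\in\{1,\dots,d-1\}^{n+1}:\ u_0+\dots+u_n=d(j+\{\alpha\})\big\}.$$
These are the Hodge numbers of an eigenspace in the cohomology of the cover. Let $H(\alpha)$ be the polygon having slope $j$ with length $h_j(\alpha)$. The average
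$$HS(\alpha)=\frac1m\sum_{i=0}^{m-1}H(p^i\alpha)$$
will be called the {\it Hodge--Stickelberger polygon}, a name taken from Blache and F\'erard \cite{bf}. Bounds of this shape are due to Adolphson and Sperber \cite{as1}, \cite{as2}. In the present situation, the inequality $NP(F,\alpha)\geq HS(\alpha)$ was proved by Dollarhide (\cite{do}; see \cite[\S4]{as3}). The basic question, studied in \cite{bf} for twisted sums in one variable, is whether such a bound is sharp for a general polynomial.

For multiplicative sums on the line the answer is now complete. After work of Bouw \cite{bo} and of Lin, Mantovan and Singhal \cite{lms}, Blache \cite{bl} has shown that the bound is always generically attained. In higher dimension, Illusie \cite{il} proved that general complete intersections are ordinary, and the decomposition theorems of Wan \cite{w1}, \cite{w2} and Le \cite{le} are suited to the case $p\equiv1\pmod e$, where no averaging occurs. For additive sums in several variables, Ren \cite{re} obtains the low slopes asymptotically in $p$. When $p\not\equiv1\pmod e$, the group action usually prevents a cyclic cover from being ordinary, and we know of no published result showing that the bound is reached in the middle of the polygon in arbitrary dimension.

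Our main result is the following (Theorem \ref{touch}). Write $x_+=\max(x,0)$.

\smallskip
{\it Assume $p\geq e-1$. For all $n$ and $d$, and for $F$ general, the slopes $\lambda$ of $NP(F,\alpha)$ satisfy
$$\sum_\lambda(J-\lambda)_+=\frac1m\sum_{i=0}^{m-1}\sum_j(J-j)_+\,h_j(p^i\alpha)\qquad\text{for every }J\in\Z.$$
In particular $NP(F,\alpha)$ and $HS(\alpha)$ meet on a common supporting line of each integer slope.}
\smallskip

The condition on $p$ involves neither $n$ nor $d$. Recall that a smooth proper variety is {\it Hodge--Witt} when all the groups $H^j(W\Omega^i)$ are finitely generated over the Witt vectors. Its slope spectral sequence then degenerates at $E_1$. The geometric form of our result is Theorem \ref{hw}:

\smallskip
{\it For $p\geq e-1$, the general cyclic cover of degree $e$ of $\PP^n$ is Hodge--Witt.}
\smallskip

The same proof gives $NP(F,\alpha)=HS(\alpha)$ for general $F$ when $p\equiv-1\pmod e$ and $\alpha=\pm1/e$, as well as when $p\equiv1\pmod e$ (Theorem \ref{exact}). {\it This determines the generic Newton polygon of cyclic covers of degree $2$, $3$, $4$ and $6$, in every dimension and for every $p\nmid e$.} We do not prove equality of the whole polygons for all characters, and we do not treat the primes $p<e-1$.

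Here is the idea of the proof. Wan's method cuts the Newton polytope into simplices. In our case this produces Jacobi sums whose Hodge type can vary by as much as $n$ along a Frobenius orbit, and the limit is too far from the bound. We therefore stop cutting at products of simplices. We then translate the variables, which changes the toric structure, and cut again. Every new piece is of lower dimension up to Gauss sums, except for one, which is a hypergeometric family. For that family, each step of the Hodge filtration modulo $p$ contains enough successive derivatives of a cyclic vector. A Wronskian argument then puts it in general position with {\it every} horizontal subspace, and this handles Frobenius orbits of any length.

In section 1 we recall Dwork's trace formula and turn the equalities above into a condition modulo $p$. Section 2 shows that this condition can be checked on the cells of a subdivision. Section 3 treats the hypergeometric family. We obtain the Newton polygons in section 4, and the result on cyclic covers in section 5.

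\section{$p$-adic theory.}

We attach two power series to a twisted exponential sum, one recording its slopes and one recording its Hodge numbers. We then give a criterion for their equality.

\subsection{Dwork operators}

\begin{definition}
A {\rm datum} $\cD$ consists of:
\begin{itemize}
\item[i)] a finite set $\cA\subset\Z^r$ spanning $\R^r$, on which an integral linear form $\deg$ takes the value $1$;
\item[ii)] a {\rm twist} $\beta\in\frac1e\Z^r$;
\item[iii)] rational numbers $\delta_i$, for $i\in\Z/m\Z$.
\end{itemize}
Let $C$ be the cone generated by $\cA$. The {\rm layers} are the sets $\Lambda_i=C\cap(p^i\beta+\Z^r)$, and $\Lambda$ is their disjoint union. The {\rm level} of $u\in\Lambda_i$ is $\ell(u)=\deg u-\delta_i$. We require $\ell\geq0$.
\end{definition}

Let $E$ be the Artin--Hasse series, $\gamma$ a zero of $\log E$ of $p$-adic valuation $1/(p-1)$, and $\Psi$ the character of $\F_p$ with $\Psi(1)=E(\gamma)$. Put $\varpi=\gamma^{p-1}$. Choose compatible rational powers of $\varpi$, and a lift $\sigma$ of Frobenius fixing them. For $a\in\F_q^{\cA}$, set
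$$G=\prod_{w\in\cA}E(\widehat a_wX^w)=\sum_wG_wX^w.$$
Let $U$ be the matrix indexed by $\Lambda$ with $U_{u,v}=G_{pu-v}$ for $u\in\Lambda_i$, $v\in\Lambda_{i+1}$, the other entries being zero. It is the matrix of $\psi\circ G$, where $\psi$ sends the monomial $X^{pu}$ of layer $i+1$ to $X^u$ for $u\in\Lambda_i$, and kills the other monomials. Put $M={\rm diag}(\varpi^{\ell(u)})\,U$ and
$$D_i(T)=\det\big(1-T\,M^{\sigma^{b-1}}\cdots M^\sigma M\mid\Lambda_i\big).$$
Permuting the factors cyclically gives $D_{i+1}=D_i^\sigma$, so the $D_i$ have the same slopes. If $\omega$ runs over the reciprocal roots of $D_0$, Dwork's trace formula ({\it cf.} \cite{as1}, \cite{as2}) reads
\begin{equation}\label{trace}
\sum_{x\in(\F_{q^\nu}^\times)^r}\widehat x^{-(q^\nu-1)\beta}\,\Psi\Big({\rm Tr}\sum_wa_wx^w\Big)
=(q^\nu-1)^r\,\varpi^{\nu(\delta_0+\dots+\delta_{b-1})}\sum_\omega\omega^\nu .
\end{equation}
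Indeed, the usual matrix has entries $\gamma^{p\deg u-\deg v}G_{pu-v}$, and a diagonal conjugation turns these into $\varpi^{\deg u}G_{pu-v}$.

For $x=j+\theta$ with $j\in\Z$ and $0\leq\theta\leq1$, write $t^{[x]}=(1-\theta)t^j+\theta t^{j+1}$. We define
$$\cN_a(t)=\sum_\omega t^{[v_q(\omega)]},\qquad \cH(t)=\frac1m\sum_{u\in\Lambda}t^{[\ell(u)]}.$$
The first series depends on $a\in k^{\cA}$ but not on the choice of $q$. For $J\in\Z$, let $\phi_J(\sum c_jt^j)=\sum(J-j)_+c_j$. Then $\phi_J(t^{[x]})=(J-x)_+$, and $\phi_1,\dots,\phi_J$ determine a power series modulo $t^J$.

\subsection{Multiplicative sums}
We fix a {\it shift}, that is, a family of rational numbers $\eps_i\in[0,1]$ for $i\in\Z/m\Z$, and denote its mean by $\bar\eps$. Only the zero shift is needed for Theorems \ref{touch} and \ref{hw}. For a sequence $S_\nu=\sum n_\omega\omega^\nu$, we put
$$[S]=\sum n_\omega t^{[v_q(\omega)+\bar\eps]}.$$

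Let $f_1,\dots,f_c$ be Laurent polynomials in $n$ variables with prescribed supports. Let $\alpha_1,\dots,\alpha_c\in\frac1e\Z\setminus\Z$ and $\theta\in\frac1e\Z^n$, and consider
$$S_\nu=\sum_{y\in(\F_{q^\nu}^\times)^n}\ \prod_j\chi_{-\theta_j}(y_j)\prod_s\chi_{\alpha_s}(f_s(y)).$$
The {\it datum of this sum} lives in $\Z^c\times\Z^n$. The set $\cA$ is the support of $\sum z_sf_s(y)$, and $\beta=(\alpha_1,\dots,\alpha_c,\theta)$. A point $(x_1,\dots,x_c,u)\in\Lambda_i$ has level $\eps_i+\sum\lfloor x_s\rfloor$.

The left side of \eqref{trace} is then $S_\nu$ times a product of $c$ Gauss sums. By the theorems of Hasse--Davenport and Stickelberger, the $s$-th of them is $-g_s^\nu$, where $v_p(g_s)=\sum_{i<b}\{p^i\alpha_s\}$. Hence
\begin{equation}\label{mult}
[S]=(t-1)^n(1-t)^c\,\cN_a(t).
\end{equation}

\subsection{A criterion modulo $p$}
Let $U$ be a square matrix of finite size $N$ over a perfect field of characteristic $p$, and let $\Pi$ be a diagonal matrix with entries $0$ or $1$. A {\it chain} is a nonzero, finitely supported sequence $(\eta_j)_{j\in\Z}$ of row vectors such that
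\begin{equation}\label{chain}
\eta_j^\sigma U=\eta_{j+1}\Pi\qquad(j\in\Z).
\end{equation}
Here $\sigma$ raises coordinates to the $p$-th power. We call $U$ {\it regular} if there is no chain. The next lemma is a semilinear form of standard facts on matrix pencils.

\begin{lemma}\label{pencil}
{\rm i)} The non-regular matrices are the common zeros of a set of polynomials over $\F_p$ in the entries of $U$.

{\rm ii)} Suppose $U$ has entries in $\F_q$. Let $B$ be the block matrix indexed by $\Z/b\Z$ with $B_{j+1,j}=U^{\sigma^j}$ and all other blocks zero. Then $U$ is regular if and only if $\det(\Pi-YB)\neq0$ in $\F_q[Y]$, where $\Pi$ acts on each block.

{\rm iii)} A block triangular matrix over $k$ is regular if and only if its diagonal blocks are. If $\Delta$ is diagonal and invertible, then $U$ is regular if and only if $(\Delta^\sigma)^{-1}U\Delta$ is.
\end{lemma}

\begin{proof}
i) Put $Z_0=0$ and $Z_{l+1}=\{\eta:\eta\Pi\in Z_l^\sigma U\}$. These subspaces increase, and they are constant once two consecutive ones agree. So $Z_l=Z_N$ for $l\geq N$. A chain exists exactly when some $Z_l$ contains a nonzero $\eta$ with $\eta^\sigma U=0$. Thus, if there is a chain, there is one supported in $[1,N]$. For such chains, \eqref{chain} is a finite linear system in the unknowns $\eta_j^{\sigma^{N+1-j}}$, whose coefficients are polynomials in the entries of $U$. Its maximal minors are the required polynomials.

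ii) The determinant vanishes if and only if a nonzero polynomial row vector $\sum y^{(l)}Y^l$ is killed by $\Pi-YB$. This means that $y_j^{(l+1)}\Pi=y^{(l)}_{j+1}U^{\sigma^j}$ for all $j,l$. The system splits according to the class $c$ of $j+l$ modulo $b$. On each class, the substitution $\eta_l=(y^{(l)}_{c-l})^{\sigma^{l-c}}$ gives \eqref{chain}.

iii) The first assertion follows from ii). For the second, replace $\eta_j$ by $\eta_j\Delta$.
\end{proof}

We return to a datum. For $J\in\Z$, let $U_J(a)$ be the reduction modulo $p$ of the submatrix of $U$ indexed by the points of level $\leq J$. Let $\Pi=\Pi_J$ be the projection on the points of level exactly $J$.

\begin{proposition}\label{crit}
We have $\phi_J(\cN_a)\leq\phi_J(\cH)$, with equality if and only if $U_J(a)$ is regular.
\end{proposition}

\begin{proof}
Let $\widetilde B$ be the block matrix with $\widetilde B_{j+1,j}=M^{\sigma^j}$. Then $\det(1-T\widetilde B)=\prod_iD_i(T^b)$. So the least $p$-adic valuation of a coefficient of $\det(1-\varpi^{-J}Y\widetilde B)$ is $-bm\,\phi_J(\cN_a)$.

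In the matrix $1-\varpi^{-J}Y\widetilde B$, multiply each row of level $\ell<J$ by $\varpi^{J-\ell}$. This adds $bm\,\phi_J(\cH)$ to the valuation of the determinant, and makes the matrix integral. Modulo the maximal ideal, the rows of level $>J$ are those of the identity. The block of levels $\leq J$ is $\Pi-YB$, with $B$ formed from $U_J(a)$. We conclude by Lemma \ref{pencil} ii).
\end{proof}

\begin{definition}
A datum is {\rm tight} if, for every $J$, the matrix $U_J(a)$ is regular for some $a\in k^{\cA}$.
\end{definition}

By Lemma \ref{pencil} i) and Proposition \ref{crit}, a datum is tight if and only if, for every $J$, the congruence $\cN_a\equiv\cH\pmod{t^J}$ holds on a dense open subset of $k^{\cA}$.

\section{Cutting the Newton polytope.}

We now give two ways of reducing tightness to simpler data. The first adapts the decomposition theorems of \cite{w1}, \cite{w2}, \cite{le}.

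\begin{proposition}\label{cut}
Let $\rho$ be the maximum of finitely many rational linear forms $L_\iota$ on $C$. Assume that each cell $C_\iota=\{u\in C:\rho(u)=L_\iota(u)\}$ has dimension $r$ and is generated by $\cA_\iota=\cA\cap C_\iota$. If the data obtained from $\cD$ by replacing $\cA$ with $\cA_\iota$ are all tight, then $\cD$ is tight.
\end{proposition}

\begin{proof}
We may scale $\rho$ so that it is integral on $\Lambda$ and on $\cA$. Fix $J$, and choose $a\in k^{\cA}$ such that the matrix $U_J$ of every cell is regular. For $\tau\in k^\times$ and $u\in\Lambda_i$, $v\in\Lambda_{i+1}$ of level $\leq J$, put
$$U^\tau_{u,v}=\tau^{\rho(v)-p\rho(u)}\,G_{pu-v}\big((\tau^{\rho(w)}a_w)_w\big)\bmod p.$$
By Lemma \ref{pencil} iii), it suffices to show that $U^\tau$ is regular for some $\tau\neq0$.

A monomial $\prod a_w^{n_w}$ of $G_{pu-v}$ satisfies $pu=v+\sum n_ww$. If $u\in C_\iota$, it is multiplied in $U^\tau_{u,v}$ by the power of $\tau$ with exponent
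$$(\rho-L_\iota)(v)+\sum_wn_w(\rho-L_\iota)(w)\geq0.$$
So $U^\tau$ is polynomial in $\tau$. Moreover, the row $u$ of $U^0$ is the row $u$ of the matrix of $C_\iota$, extended by zero.

Group the indices $u$ according to the set $I(u)=\{\iota:u\in C_\iota\}$. If $U^0_{u,v}\neq0$, then $I(u)\subset I(v)$. Thus $U^0$ and the matrices of the cells are block triangular, and each diagonal block of $U^0$ is a diagonal block for some cell. By Lemma \ref{pencil}, $U^0$ is regular, and so is $U^\tau$ for all but finitely many $\tau$.
\end{proof}

A {\it pyramid} over $\cD$ is a datum in $\Z^r\oplus\Z w$ with set of points $\cA\cup\{w\}$, twist $\beta+cw$ for some $c\in\frac1e\Z$, and level $\ell(u+xw)=\ell(u)+\lfloor x\rfloor$.

\begin{lemma}\label{pyr}
A pyramid over a tight datum is tight.
\end{lemma}

\begin{proof}
The series $\cH$ is divided by $1-t$. If $a_w\neq0$, the sum \eqref{trace} is multiplied by a Gauss sum $-g^\nu$, with $v_p(g)=\sum_{i<b}\{p^ic\}$; here $g=1$ if $c\in\Z$. At the same time $r$ increases by one, and $\delta_i$ increases by $\{p^ic\}$. Hence $\cN_a$ is also divided by $1-t$.
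\end{proof}

\section{Hypergeometric sums.}

{\it From now on we assume $p\geq e-1$.} We fix $\alpha\in\frac1e\Z\setminus\Z$, and we assume that the shift is of one of the following kinds.
\begin{itemize}
\item[(a)] All $\eps_i$ are zero.
\item[(b)] $p\equiv1\pmod e$ and $\eps_0=\frac12$.
\item[(c)] $e\geq3$, $p\equiv-1\pmod e$, $\alpha=\frac1e$, and $(\eps_0,\eps_1)$ is $(0,\frac12)$ or $(\frac12,1)$.
\end{itemize}

Let $n\geq1$, and let $\beta_1,\dots,\beta_n\in\frac1e\Z$ be such that no $\beta_s$ and no $\alpha+\beta_s$ is an integer. The {\it hypergeometric datum} is the datum of the sum
$$\sum_y\chi_\alpha(1+z\,y_1\cdots y_n)\prod_{s=1}^n\chi_{\beta_s}(1+y_s).$$
Its set $\cA$ consists of $2n+2$ points. The points $\ba_0$ and $\bb_0$ come from the monomials $y_1\cdots y_n$ and $1$ of the first polynomial. For $s\geq1$, the points $\ba_s$ and $\bb_s$ come from the monomials $1$ and $y_s$ of $1+y_s$. We have
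\begin{equation}\label{circuit}
\ba_0+\dots+\ba_n=\bb_0+\dots+\bb_n,
\end{equation}
and any $2n+1$ of these points form a basis of the lattice. The twist is $\alpha\bb_0+\sum_{s\geq1}\beta_s\ba_s$. Our aim is to show that this datum is tight. For other comparisons of Newton and Hodge polygons of hypergeometric sums, see \cite{qx}.

\subsection{The differential equation modulo $p$}
We work over $K=\F_p(z)$, with $a_{\ba_0}=z$ and all other coefficients equal to $1$. Let $V^i$ be the $K$-vector space with basis $X^u$, $u\in\Lambda_i$. Let $V^i_j$ be the span of the monomials of level $\leq j+\eps_i$. For an integral linear form $\xi$, put
$$\vartheta_\xi X^u=\xi(u)X^u,\qquad f_\xi=\sum_{w\in\cA}\xi(w)a_wX^w,\qquad D_\xi=\vartheta_\xi+f_\xi.$$
Elements of $\frac1e\Z$ are reduced modulo $p$ when they are used as scalars. Let $\partial=z\,d/dz$ act on coefficients, and put $g=zX^{\ba_0}$ and $\nabla=\partial+g$. The operator $\nabla$ commutes with the $D_\xi$, so it acts on $\cE^i=V^i/\sum_\xi D_\xi V^i$.

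Let $\kappa_i$ be the number of indices $s$ with $\{p^i\alpha\}+\{p^i\beta_s\}<1$. We set $\mu^i_j=0$ for $j<0$, and for $j\geq0$
$$\mu^i_j=\begin{cases}j+2&\text{if }\kappa_i\leq j\text{ and }\kappa_i<n,\\ j+1&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{osc}
{\rm i)} The image of $V^i_j$ in $V^i/\sum_\xi f_\xi V^i$ has dimension at most $\mu^i_j$.

{\rm ii)} Let $Q$ be a finite dimensional quotient of $\cE^i$ by a $\nabla$-stable subspace. The image of $V^i_j$ in $Q$ has dimension at least $\min(\mu^i_j,\dim Q)$.
\end{lemma}

\begin{proof}
We may assume $j\geq0$. We drop the index $i$, and write $\alpha,\beta_s$ for $\{p^i\alpha\},\{p^i\beta_s\}$. Let $S=\{s\geq1:\alpha+\beta_s<1\}$, and let $S'$ be its complement in $\{1,\dots,n\}$. Put
$$\bu=\alpha\bb_0+\sum_{s\geq1}\beta_s\ba_s,\qquad
\bu'=\alpha\ba_0+\sum_{s\geq1}\big(\{\alpha+\beta_s\}\ba_s+(1-\alpha)\bb_s\big).$$
From \eqref{circuit} we get
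\begin{equation}\label{two}
\bu'+\bb_0=\bu+\ba_0+\sum_{s\in S}\ba_s,\qquad
\bu'+\sum_{s\in S'}\ba_s=\bu+\sum_{s\geq1}\bb_s.
\end{equation}
So $\bu$ and $\bu'$ belong to the layer, with $X^{\bu}\in V_0$ and $\deg\bu'=\deg\bu+\kappa$.

By \eqref{circuit}, any point of the layer is a nonnegative combination of the elements of $\cA$ in which some $\bb_s$ has coefficient zero. Its coefficients are congruent modulo $\Z$ to those of $\bu$ if $s\geq1$, and to those of $\bu'$ if $s=0$. The coefficients of $\bu$ and $\bu'$ lie in $[0,1)$. Therefore the layer is $(\bu+\N\cA)\cup(\bu'+\N\cA)$.

Let $(\xi_w)$ be the basis dual to $\cA\setminus\{\ba_0\}$. Then $f_{\xi_w}=X^w\pm g$. Modulo the $f_\xi V$, multiplication by any $X^w$, $w\in\cA$, is thus a nonzero multiple of multiplication by $g$. By the first relation in \eqref{two}, the image of $V_j$ is spanned by $X^{\bu},gX^{\bu},\dots,g^jX^{\bu}$, together with $X^{\bu'}$ if $\kappa\leq j$. By the second relation, $X^{\bu'}$ is not needed if $\kappa=n$. This proves i).

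In $\cE$ we have the contiguity relations
$$X^{u+\ba_0}=z^{-1}\nabla X^u,\quad X^{u+\ba_s}=(\nabla-\xi_{\ba_s}(u))X^u\ \ (s\geq1),\quad X^{u+\bb_s}=-(\nabla+\xi_{\bb_s}(u))X^u\ \ (s\geq0).$$
So $\cE$ is generated, as a $K$-vector space with an action of $\nabla$, by $y=X^{\bu}$ and $y'=-zX^{\bu'}$. Define polynomials over $\F_p$ by
$$P(T)=T+\alpha-1,\qquad A(T)=T\prod_{s\in S}(T-\beta_s),\qquad A'(T)=\prod_{s\in S'}(T-\beta_s).$$
We have $z\nabla=(\nabla-1)z$, $\xi_{\bb_0}(\bu')=\alpha$, and $\xi_{\ba_s}(\bu')=\beta_s-1$ for $s\in S'$. Hence \eqref{two} gives
$$P(\nabla)y'=A(\nabla)y,\qquad A'(\nabla)y'=\pm z\nabla^ny.$$
The integer $e(1-\alpha-\beta_s)$ is nonzero, and its absolute value is at most $e-2<p$. So $P$ is prime to every $T-\beta_s$, and in particular to $A'$. It follows that $y$ alone generates $\cE$.

We claim that $\cE$ has a generator $\widetilde y$ such that $\nabla^l\widetilde y$ lies in the image of $V_j$ for $0\leq l<\mu_j$. Since $\nabla V_l\subset V_{l+1}$, we can take $\widetilde y=y$ when $\mu_j=j+1$.

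Otherwise $\kappa\leq j$ and $\kappa<n$. The second condition forces $\alpha\neq1/e$. So $0<e(1-\alpha)\leq e-2<p$, and $P$ is prime to $A$. Write $P_1P+cA=1$, with $c\in\F_p$ and $\deg P_1=\kappa$, and put
$$\widetilde y=P_1(\nabla)y+cy'.$$
This element lies in the image of $V_\kappa$, and $P(\nabla)\widetilde y=y$. Thus it generates $\cE$, and $\nabla^l\widetilde y$ is a combination of $\widetilde y,y,\dots,\nabla^{l-1}y$. The claim follows.

Finally, $\widetilde y$ generates $Q$. If $\nabla^l\widetilde y$ depends in $Q$ on the earlier derivatives, their span is $\nabla$-stable, hence equal to $Q$. So the $\nabla^l\widetilde y$ with $0\leq l<\dim Q$ are independent in $Q$. This proves ii).
\end{proof}

This lemma is the only place where we use the inequality $p\geq e-1$.

\subsection{Absence of chains}

\begin{proposition}\label{hyp}
The hypergeometric datum is tight.
\end{proposition}

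\begin{proof}
By Lemma \ref{pencil} i), it suffices to show that every $U_J$ is regular over the perfect closure $K'$ of $K$. We use induction on $J$, the case $J<0$ being empty.

Let $V=\bigoplus V^i$. We write $V_{\leq J}$ and $V_{<J}$ for the spans of the monomials of level $\leq J$ and $<J$. We view a row vector as a linear form on the completion of $V$ which vanishes in levels $>J$, and we write $U$ for $\psi\circ G$ modulo $p$. Then \eqref{chain} is an equality of linear forms on $V_{\leq J}$.

For $f=f_\xi$ or $f=g$, put $\widetilde f=\sum_{l\geq0}f^{p^l}$. We have $\vartheta_\xi G=\widetilde f_\xi G$ and $\partial G=\widetilde gG$. Moreover $\psi\vartheta_\xi=0$ and $\psi\circ f^p=f^\sigma\circ\psi$. Therefore
\begin{equation}\label{comm}
U\circ D_\xi=-\widetilde f_\xi^{\,\sigma}\circ U,\qquad
\partial\circ U=U\circ\nabla+\widetilde g^{\,\sigma}\circ U.
\end{equation}

\smallskip
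{\it Step 1.} Let $(\eta_j)$ be a chain for $U_J$. Evaluate \eqref{chain} on $D_\xi v$, for $v\in V_{\leq J-1}$. Since $\Pi_JD_\xi v=f_\xi\Pi_{J-1}v$, the first identity in \eqref{comm} shows that the forms $(-1)^j\eta_j\circ\widetilde f_\xi$ satisfy \eqref{chain} for $U_{J-1}$. By induction they vanish. As $\widetilde f_\xi$ is $f_\xi$ times a unit, we get $\eta_j\circ f_\xi=0$ for all $j$ and $\xi$.

Let $R$ be the space of row vectors $\eta$ over $K$ such that $\eta\circ f_\xi=0$ for all $\xi$. Define
$$Z_0=0,\qquad Z_{l+1}=\big\{\eta\in R:\ \eta\Pi\in(Z_l^\sigma U)|_{V_{\leq J}}\big\},$$
where $Z^\sigma$ is the $K$-span of the $\eta^\sigma$, $\eta\in Z$. This construction commutes with extension of scalars. If our chain starts at $j=1$, then $\eta_j\in Z_j\otimes K'$ for all $j\geq1$. Its last nonzero term satisfies $\eta^\sigma U=0$ on $V_{\leq J}$. So it is enough to prove:
\begin{equation}\label{inj}
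\text{for every $l$, the map $\eta\mapsto(\eta U)|_{V_{\leq J}}$ is injective on $Z_l^\sigma$.}
\end{equation}

\smallskip
{\it Step 2.} Let $\mu^i_-$ and $\mu^i_+$ be the numbers $\mu^i_j$ which correspond to $V^i\cap V_{<J}$ and to $V^i\cap V_{\leq J}$. There is an integer $N$ such that
$$\mu^i_-\leq N\leq\mu^i_+\qquad\text{for all }i.$$
In case (a), take $N=J+1$. In case (b) there is only one layer. In case (c) we have $\kappa_0=n$ and $\kappa_1=0$, so $\mu^0_j=j+1$ and $\mu^1_j=j+2$ for $j\geq0$. For the shift $(0,\frac12)$, take $N=J+1$ if $J\geq1$, and $N=0$ if $J=0$. For the shift $(\frac12,1)$, take $N=J$.

\smallskip
{\it Step 3.} The space $Z_l$ is the direct sum of its components $Z_l^i$ in the various layers. Assume that $\dim Z_l^i\leq N$ for all $i$, which is true for $l=0$. We shall deduce \eqref{inj} for $l$, and the same bound for $l+1$.

Let $W=(Z_l^i)^\sigma U$, viewed as a space of linear forms on the whole of $V^{i+1}$. On the completions, $G$ is invertible and $\psi$ is surjective. So $\eta\mapsto\eta U$ is an isomorphism from $(Z_l^i)^\sigma$ onto $W$. By \eqref{comm}, the space $W$ kills every $D_\xi V^{i+1}$.

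For $\eta\in Z_l^i$, the coordinates of $\eta^\sigma$ are killed by $\partial$. So \eqref{comm} also gives
$$\partial(\eta^\sigma Uv)=\eta^\sigma U\nabla v+(\eta\circ\widetilde g)^\sigma Uv .$$
The form $\eta\circ\widetilde g$ lies in $R$ and is supported in levels $<J$. It therefore belongs to $Z_l^i$ (for $l=0$ it is zero). It follows that the common kernel $W^\perp$ is $\nabla$-stable. Thus Lemma \ref{osc} ii) applies to $Q=V^{i+1}/W^\perp$, which has dimension at most $N$.

Since $\mu_+^{i+1}\geq N$, the monomials of level $\leq J$ span $Q$. This proves \eqref{inj}. By the same lemma, the elements of $W$ which vanish in levels $<J$ form a space of dimension at most $N-\mu_-^{i+1}$. By Lemma \ref{osc} i), the elements of $Z_{l+1}^{i+1}$ with $\eta\Pi=0$ form a space of dimension at most $\mu_-^{i+1}$. Hence $\dim Z_{l+1}^{i+1}\leq N$, and the proof is complete.
\end{proof}

\section{Newton polygons of the $L$-functions of multiplicative sums.}

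We keep the assumptions of section 3. We treat products of simplices first, and then polynomials of degree $d$.

\subsection{Multilinear polynomials}
Consider $g\geq0$ groups of variables $y_{s,1},\dots,y_{s,n_s}$, with $n_s\geq1$ and $n=\sum n_s$. Let $h$ run over the polynomials of degree at most one in each group, and consider the sum
\begin{equation}\label{ml}
\sum_y\chi_\alpha(h(y))\prod_{s,j}\chi_{-\theta_{s,j}}(y_{s,j}).
\end{equation}
Put $\theta_{s,0}=\alpha-\sum_{j\geq1}\theta_{s,j}$.

\begin{definition}
The datum of \eqref{ml} is called {\rm multilinear} of dimension $n$ if, for each $s$, at most two of the numbers $\theta_{s,0},\dots,\theta_{s,n_s}$ are non-integral. The group $s$ is {\rm fully twisted} if $n_s=1$ and neither $\theta_{s,0}$ nor $\theta_{s,1}$ is an integer.
\end{definition}

The cone of such a datum $\cD$ is given by $x\geq0$, $u_{s,j}\geq0$ and $\sum_{j=0}^{n_s}u_{s,j}=x$, and the twist is $(\alpha,\theta_{s,j})$. In particular, we may permute the indices $0,\dots,n_s$ in each group.

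Let $B$ be a set of fully twisted groups, and put $\beta_s=-\theta_{s,1}$ for $s\in B$. In \eqref{ml}, replace the factor $\chi_{\beta_s}(y_{s,1})$ by $\chi_{\beta_s}(c_s+c'_sy_{s,1})$ for each $s\in B$. We denote by $\cD^B$ the datum of the new sum, which involves $1+|B|$ polynomials. Its cone is
\begin{equation}\label{cone}
x\geq0,\qquad x_s\geq0,\qquad u_{s,j}\geq0,\qquad\sum_{j=0}^{n_s}u_{s,j}=x+x_s,
\end{equation}
with $x_s=0$ for $s\notin B$. Its set $\cA$ consists of all lattice points of the cone with $x+\sum x_s=1$. For $s\in B$, the coordinate $x_s$ has twist $\beta_s$, and $u_{s,1}$ has twist zero.

For $I\subset B$, let $\cD_I$ be the multilinear datum obtained from $\cD$ by deleting the groups in $I$.

\begin{lemma}\label{transl}
Assume that $\cD_I$ is tight for every nonempty $I\subset B$. Then $\cD$ is tight if and only if $\cD^B$ is tight.
\end{lemma}

\begin{proof}
Suppose all $c_s,c_s'$ are nonzero. For each $s\in B$, write the sum over $y_{s,1}\neq0$ as the sum over all $y_{s,1}$, minus the term $y_{s,1}=0$. In the complete sum, take $c_s+c'_sy_{s,1}$ as the new variable. This expresses the sum for $\cD^B$ as an alternating sum over $I\subset B$ of sums for $\cD_I$, multiplied by roots of unity. By \eqref{mult},
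$$\cN^B=\sum_{I\subset B}(1-t)^{-|B|-|I|}\,\cN_I .$$
The map from the coefficients for $\cD^B$ to those for $\cD_I$ is surjective, so general coefficients give general coefficients.

The series $\cH$ satisfy the same identity. Indeed, fix a layer $i$, a value of $x$ and $s\in B$, and put $N=\lfloor x+\{p^i\beta_s\}\rfloor$. In $\cD$ there are $N$ choices for $u_{s,1}$. In $\cD^B$ there are $N+j+1$ choices when $\lfloor x_s\rfloor=j$, and
$$\sum_{j\geq0}(N+j+1)t^j=\frac N{1-t}+\frac1{(1-t)^2}.$$
Multiplying over $s\in B$ gives the identity. The lemma follows by subtraction.
\end{proof}

\begin{proposition}\label{multi}
Every multilinear datum is tight.
\end{proposition}

\begin{proof}
For $n=0$, formula \eqref{mult} gives $\cN_a=t^{[\bar\eps]}/(1-t)=\cH$ whenever $a\neq0$. Let $n\geq1$, and assume the result in smaller dimensions. By Lemma \ref{transl}, all the data $\cD'^{B'}$ with $\cD'$ of dimension $<n$ are tight. By the same lemma, it suffices to show that $\cD^B$ is tight, where $B$ is the set of all fully twisted groups.

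After permuting indices, we may assume that $\theta_{s,1}\in\Z$ for $s\notin B$. Then $u_s:=u_{s,1}$ is an integer on $\Lambda$, for every $s$. Let $\ba_0\in\cA$ be the point with $x=1$ and all $u_s=1$.

\smallskip
{\it First case: some group is not in $B$.} Then $\min_su_s\leq x$ on the cone \eqref{cone}. Apply Proposition \ref{cut} to $\rho=-\min_su_s$. A point $u$ of the cell on which $u_l$ is minimal is the sum of $u_l\ba_0$ and a point of the facet $u_l=0$. So this cell is a pyramid over that facet.

If $l\notin B$, the facet is a datum $\cD'^B$ with $\cD'$ of dimension $n-1$. If $l\in B$, the facet is a pyramid, with coordinate $x_l$, over $(\cD_{\{l\}})^{B\setminus\{l\}}$. In both cases the cell is tight by Lemma \ref{pyr}.

\smallskip
{\it Second case: $B=\{1,\dots,n\}$.} The cone is given by $x\geq0$, $x_s\geq0$ and $0\leq u_s\leq x+x_s$. The set $\cA$ contains the points $\ba_s,\bb_s$ of section 3. Put
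$$c=\min(x,u_1,\dots,u_n),\qquad\rho=\sum_{s=1}^n(u_s-x_s-c)_+ .$$
If $c=x$, then $\rho=0$. Hence $\rho$ is the maximum of $0$ and of the linear forms
$$L_{l,I}=\sum_{s\in I}(u_s-x_s-u_l),\qquad 1\leq l\leq n,\quad\emptyset\neq I\subset\{1,\dots,n\}\setminus\{l\}.$$

Every point of the cone can be written
$$c\,\ba_0+(x-c)\bb_0+\sum_{s\geq1}\big((x_s-u_s+c)\ba_s+(u_s-c)\bb_s\big),$$
and these coefficients are nonnegative when $\rho=0$. The only points of $\cA$ where $\rho$ vanishes are the $\ba_s$ and $\bb_s$. So the cell $\rho=0$ is the hypergeometric datum, which is tight by Proposition \ref{hyp}.

The cell $\rho=L_{l,I}$ is defined by $u_l=c$, by $u_s-x_s\geq u_l$ for $s\in I$, and by $u_s-x_s\leq u_l$ for $s\notin I$. Write a point as
$$u'+u_l\ba_0+x_l\ba_l+\sum_{s\in I}x_s\bb_s+\sum_{s\notin I\cup\{l\}}\big((x_s-u_s+u_l)\ba_s+(u_s-u_l)\bb_s\big).$$
Here $u'$ has coordinates $x'=x-u_l$ and $u'_s=u_s-x_s-u_l$ for $s\in I$, its other coordinates $x'_s,u'_s$ being zero. This change of coordinates is unimodular. The point is in the cell exactly when the displayed coefficients are nonnegative and $0\leq u'_s\leq x'$ for $s\in I$. The twists of $x'$ and $u'_s$ are $\alpha$ and $-\beta_s$. Since the $u_s$ are integers, the level is $\eps_i+\lfloor x'\rfloor$ plus the sum of the integer parts of the displayed coefficients.

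So this cell is an iterated pyramid over a multilinear datum of dimension $|I|<n$, and it is tight. We conclude by Proposition \ref{cut}.
\end{proof}

\subsection{Polynomials of degree $d$}

\begin{proposition}\label{simplex}
Let $f$ run over the polynomials of degree at most $d$ in $n\geq0$ variables. The datum of the sum $\sum_y\chi_\alpha(f(y))$ over the torus is tight.
\end{proposition}

\begin{proof}
Take as coordinates $x$ and the partial sums $v_j=u_1+\dots+u_j$ of the exponents. The cone is $0\leq v_1\leq\dots\leq v_n\leq dx$, and the $v_j$ have twist zero. We use the function
$$\rho=\sum_{j=1}^n\sum_{s=1}^{d-1}|v_j-sx|.$$
Its cells are given by $s_jx\leq v_j\leq(s_j+1)x$, for sequences $0\leq s_1\leq\dots\leq s_n\leq d-1$. Suppose that the value $s$ is taken exactly at the indices $j,\dots,j'$. The numbers
$$v_j-sx,\quad v_{j+1}-v_j,\quad\dots,\quad v_{j'}-v_{j'-1},\quad(s+1)x-v_{j'}$$
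have sum $x$, and only the first and the last can have a non-integral twist. The cell is defined by the nonnegativity of these numbers, for all values $s$ that occur. So it is a multilinear datum. We conclude by Propositions \ref{multi} and \ref{cut}.
\end{proof}

For a convex polygon $P$ starting at the origin, with slopes $\lambda$, and for $s\in\R$, put
$$P^*(s)=\max_x\,(sx-P(x))=\sum_\lambda(s-\lambda)_+ .$$

\begin{proposition}\label{legendre}
There is a dense open set of forms $F$ of degree $d$ over $k$ such that, for every $J\in\Z$,
$$NP(F,\alpha)^*(J-\bar\eps)=HS(\alpha)^*(J-\bar\eps)=\frac1m\sum_{i=0}^{m-1}H(p^i\alpha)^*(J-\eps_i).$$
\end{proposition}

\begin{proof}
The space $\PP^n$ is a disjoint union of tori of dimension $|I|-1$, indexed by the nonempty sets $I\subset\{0,\dots,n\}$ of nonzero coordinates. On each torus we get a sum as in Proposition \ref{simplex}. Call its two series $\cN_I$ and $\cH_I$. By \eqref{mult}, for general $F$,
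$$[S(F,\alpha)]=-\sum_I(t-1)^{|I|}\cN_I\equiv-\sum_I(t-1)^{|I|}\cH_I\pmod{t^{n+2}}.$$

Let $\Theta$ be the linear map on power series in $\tau$ defined by
$$\Theta(\tau^l)=\frac1m\sum_{i\,:\ l\equiv dp^i\alpha\ ({\rm mod}\ d)}t^{[\lfloor l/d\rfloor+\eps_i]}.$$
Then $\cH_I=\Theta((1-\tau)^{-|I|})$. Moreover $\Theta(1)=0$, and $\Theta$ turns multiplication by $\tau^d$ into multiplication by $t$. Therefore
$$-\sum_I(t-1)^{|I|}\cH_I=-\Theta\Big(\Big(1+\frac{\tau^d-1}{1-\tau}\Big)^{n+1}\Big)
=(-1)^n\Theta\big((\tau+\dots+\tau^{d-1})^{n+1}\big).$$
On the other hand $[S(F,\alpha)]=(-1)^n\sum_\lambda t^{[\lambda+\bar\eps]}$, where $\lambda$ runs over the slopes of $NP(F,\alpha)$. Both expressions are polynomials of degree at most $n+1$, so they are equal:
$$\sum_\lambda t^{[\lambda+\bar\eps]}=\frac1m\sum_i\sum_jh_j(p^i\alpha)\,t^{[j+\eps_i]}.$$
Applying $\phi_J$ shows that the two outer terms of the statement are equal.

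The first term is at most the middle one, since $NP(F,\alpha)\geq HS(\alpha)$. The middle term is at most the last one, since the maximum of an average is at most the average of the maxima. So all three are equal.
\end{proof}

Suppose that $NP^*(s)=HS^*(s)$. Since $NP\geq HS$, every point of $NP$ on its supporting line of slope $s$ is then also a point of $HS$. The shift (a) thus gives our main result.

\begin{theorem}\label{touch}
Let $p\geq e-1$ be a prime not dividing $e$. Let $n\geq1$, let $d$ be a multiple of $e$, and let $\alpha\in\frac1e\Z\setminus\Z$. For $F$ in a dense open set of forms of degree $d$ over $k$, and for every $J\in\Z$, the slopes $\lambda$ of $NP(F,\alpha)$ satisfy
$$\sum_\lambda(J-\lambda)_+=\frac1m\sum_{i=0}^{m-1}\sum_j(J-j)_+\,h_j(p^i\alpha).$$
The polygons $NP(F,\alpha)$ and $HS(\alpha)$ have the same supporting line of slope $J$, and they meet on it.
\end{theorem}

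The other shifts give the whole polygon.

\begin{theorem}\label{exact}
Assume that $p\equiv1\pmod e$, or that $p\equiv-1\pmod e$ and $\alpha\equiv\pm\frac1e\pmod\Z$. Then $NP(F,\alpha)=HS(\alpha)$ for general $F$. In particular, if $e\in\{2,3,4,6\}$, this equality holds for every nontrivial $\chi_\alpha$, all $n$ and $d$, and every $p\nmid e$.
\end{theorem}

\begin{proof}
In both cases $p\geq e-1$. In the first case, the slopes of $HS(\alpha)$ are integers, and the shift (b) gives $NP^*=HS^*$ on $\frac12+\Z$.

In the second case we may assume $e\geq3$. We may also assume $\alpha=1/e$, since $\alpha$ and $p\alpha$ give $L$-functions conjugate under $\sigma$. The slopes of $HS(\alpha)$ lie in $\frac12\Z$, and the two shifts (c) give $NP^*=HS^*$ on $\frac14+\frac12\Z$.

In either case, each vertex of $HS(\alpha)$ is the only point of that polygon on one of the corresponding supporting lines. So $NP(F,\alpha)$ passes through every vertex of $HS(\alpha)$. Being convex and on or above $HS(\alpha)$, it equals $HS(\alpha)$.

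For the last assertion, replace $e$ by the exact order of $\chi_\alpha$. This order is again $2$, $3$, $4$ or $6$, and the only units modulo such a number are $\pm1$.
\end{proof}

\section{Cyclic covers of projective space.}

We come to the variety $Y_F$ defined by $y^e=F(x)$ in the total space of $\mathcal O_{\PP^n}(d/e)$. It is smooth and projective when the hypersurface $X=\{F=0\}$ is smooth.

\subsection{Hodge numbers}
We first check that the Hodge numbers of $Y_F$ are the same as in characteristic zero.

\begin{lemma}\label{hodge}
If $i+j\neq n$, then $h^{i,j}(Y_F)=h^{i,j}(\PP^n)$. Moreover
$$h^{i,n-i}(Y_F)=h^{i,n-i}(\PP^n)+\sum_{\kappa=1}^{e-1}h_i(\kappa/e).$$
\end{lemma}

\begin{proof}
By \cite[Lemma 3.16]{ev}, the direct image of $\Omega^i_{Y_F}$ is the direct sum of $\Omega^i_{\PP^n}$ and of the sheaves $\Omega^i_{\PP^n}(\log X)(-a)$, for $a=\kappa d/e$ and $1\leq\kappa\leq e-1$.

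For any $a>0$ and $j<n$ we have $H^j(\Omega^i_{\PP^n}(-a))=0$. The conormal sequence and induction on $i$ then give $H^j(\Omega^i_X(-a))=0$ for $i+j<n-1$. The residue sequence gives $H^j(\Omega^i_{\PP^n}(\log X)(-a))=0$ for $i+j<n$. When $0<a<d$, Serre duality, which exchanges $a$ and $d-a$, gives the same vanishing for $i+j>n$.

So the remaining dimensions are Euler characteristics up to sign, and they do not depend on the characteristic. Over $\mathbb C$, they are given by the Griffiths--Steenbrink formula \cite{st} for $y^e=\sum x_j^d$, which is the stated count.
\end{proof}

\subsection{The Hodge--Witt property}
Let $Y$ be smooth and proper over a perfect field. Illusie and Raynaud \cite{ir} attach to $Y$ its domino numbers $T^{i,j}\geq0$, and $Y$ is Hodge--Witt if and only if they all vanish. Ekedahl \cite[IV.3]{ek} defines the Hodge--Witt numbers $h_W^{i,j}$, and proves that $h_W^{i,j}\leq h^{i,j}$. Their definition gives (see also \cite[\S1]{ya})
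$$\sum_i(J-i)_+\,h_W^{i,l-i}=\sum_\lambda(J-\lambda)_++T^{J-1,\,l-J+1},$$
where $\lambda$ runs over the slopes of $H^l_{\rm cris}(Y)$. Consequently
\begin{equation}\label{domino}
0\leq T^{J-1,\,l-J+1}\leq\sum_i(J-i)_+\,h^{i,l-i}-\sum_\lambda(J-\lambda)_+ .
\end{equation}

\begin{theorem}\label{hw}
Let $p\geq e-1$ be a prime not dividing $e$. For every $n\geq1$ and every multiple $d$ of $e$, the cyclic cover of degree $e$ of $\PP^n_k$ branched along a general hypersurface of degree $d$ is Hodge--Witt.
\end{theorem}

\begin{proof}
Choose $F$ satisfying Theorem \ref{touch} for all $\alpha=\kappa/e$, $1\leq\kappa\leq e-1$. Counting points gives
$$Z(Y_F,T)=Z(\PP^n,T)\prod_{\kappa=1}^{e-1}L(F,\kappa/e;T).$$
By \cite{km}, the crystalline slopes of $Y_F$ are therefore those of $\PP^n$, together with those of the polygons $NP(F,\kappa/e)$ in degree $n$.

By Lemma \ref{hodge}, the right side of \eqref{domino} vanishes for $l\neq n$. For $l=n$, sum the equality of Theorem \ref{touch} over $\kappa$. Since multiplication by $p$ permutes the nonzero classes modulo $e$, the right side of \eqref{domino} vanishes in this case too. So all the domino numbers of $Y_F$ are zero.
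\end{proof}

\end{document}
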